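\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Local masses with collapsing singularities]{Local masses of bubbling solutions with collapsing singularities of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local mass of a bubbling solution of the mean field equation is known to be quantized at a regular point, at a single vortex, and at a point where vortices of integer strength collapse. We determine the local masses when any number of vortices of arbitrary real strengths collapse. For continuous coefficients they form an explicit union of bands, cut out by the Mondello--Panov inequalities of the subsets of the vortices. This set is discrete if and only if at most one strength is not an integer. For Lipschitz coefficients we find a smaller set, which is exact when no strength is an integer. Non-quantized bubbling also occurs with fixed data, on every closed surface and for whole intervals of the parameter. For two collapsing vortices we prove that the concentrating solution is unique.
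\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed Riemannian surface of area one. The subject of this paper is the equation
\begin{equation}\label{mf}
\Delta_M u+\rho\Big(\frac{he^u}{\int_M he^u}-1\Big)=4\pi\sum_{j=1}^d\alpha_j(\delta_{q_j}-1),\qquad \int_M u=0,
\end{equation}
where $\rho>0$, $h$ is positive and continuous, the points $q_j$ are distinct, and the strengths $\alpha_j>-1$ are nonzero. We write $\theta_j=1+\alpha_j$. The equation describes conformal metrics with cone angles $2\pi\theta_j$, and it also occurs in self-dual gauge theories. Its existence theory rests on knowing how much mass a sequence of solutions can concentrate at one point.

This is a local question, in the setting of Brezis and Merle \cite{bm}. Consider solutions of
\begin{equation}\label{loc}
\Delta u_k+h_ke^{u_k}=4\pi\sum_{j=1}^d\alpha_j\delta_{p_{j,k}}\quad\text{in }B_1,
\end{equation}
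with $u_k-2\sum\alpha_j\log|x-p_{j,k}|$ continuous on $\overline B_1$. We call the sequence \emph{admissible} if
\begin{itemize}
\item the points $p_{j,k}$ are distinct and tend to $0$;
\item the continuous functions $h_k$ converge uniformly to a positive function;
\item $\int_{B_1}h_ke^{u_k}$ and the oscillation of $u_k$ on $\partial B_1$ are bounded;
\item $u_k$ is bounded above on compact subsets of $\overline B_1\setminus\{0\}$.
\end{itemize}
Along a subsequence, the \emph{local mass} is
\[4\pi s=\lim_{r\to0}\lim_{k\to\infty}\int_{B_r}h_ke^{u_k}.\]
We say that we are in the \emph{Lipschitz case} if $\nabla h_k$ is uniformly bounded. The known quantization results are as follows.

\medskip\noindent\textbf{Theorem A} \cite{ls,li,bt,llyz}. \emph{Suppose $s>0$. If $d=0$, then $s\in2\N$, and $s=2$ in the Lipschitz case. For $h_k$ bounded in $C^2$, one has $s=2\theta_1$ if $d=1$ and $\alpha_1>0$, and $s\in2\N$ if all $\alpha_j$ are positive integers.}
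\medskip

Collapsing singularities, that is $d\ge2$, arise in the degree theory of Toda systems, where the bubbles of one component act as moving sources for the others \cite{llwy,llyz}; see \cite{llwyz} for the present state of that theory. Lin and Tarantello \cite{lt} discovered that under collapse a sequence can blow up without concentrating all of its mass. Such solutions were estimated in \cite{llty,t}. For two unit vortices they were constructed in \cite{lly} and shown to be unique by Lee and Lin \cite{ll}. These works treat integer strengths. Our purpose is to find the local masses for all strengths.

Let $\N_0=\{0,1,2,\dots\}$ and $\|t\|=\dist(t,2\Z)$. For $I\subset[d]=\{1,\dots,d\}$ put $\alpha_I=\sum_{j\in I}\alpha_j$. Let $e_I$ and $o_I$ be the $\ell^1$ distances from the vector $(\alpha_j)_{j\in I}$ to the integer vectors with even and with odd coordinate sum. Define
\begin{align*}
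H(I)&=\{s\in\mathbb R:\ 1-o_I\le\|\alpha_I-s\|\le e_I\},\qquad H(\emptyset)=2\Z,\\
\cB(I)&=\{s\in H(I):\ s\ge\max(0,1+\alpha_I)\},\\
\cS^0(I)&=2\N_0\cup\bigcup_{\emptyset\ne K\subset I}\cB(K),\\
\cS^1(I)&=2\N_0\cup\bigcup_{j\in I}(2\theta_j+2\N_0)\cup\bigcup_{K\subset I,\ |K|\ge2}\cB(K).
\end{align*}
For $I=[d]$ we simply write $\alpha,e,o,\cS^0,\cS^1$. Let $N=\{j:\alpha_j\notin\Z\}$.

\begin{theorem}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] The set of values $s$ of admissible sequences is exactly $\cS^0$.
\item[(ii)] In the Lipschitz case $s\in\cS^1$. If $|N|\ge2$, every $s\in\cS^1(N)$ is attained with $h_k\to1$ in $C^\infty(\overline B_1)$. In particular, if no strength is an integer, the set of values in the Lipschitz case is exactly $\cS^1$.
\item[(iii)] If $s\ge1+\alpha$, then $u_k\to-\infty$ locally uniformly in $B_1\setminus\{0\}$. Every $s\in\cS^0$ with $s<1+\alpha$ is attained by a sequence which is locally bounded in $B_1\setminus\{0\}$.
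\end{enumerate}
\end{theorem}

Thus quantization holds if and only if $|N|\le1$. When $|N|\ge2$, the local masses are unbounded and contain infinitely many intervals, even for smooth coefficients. For example, if $d=2$, $0<\alpha_1\le\alpha_2$ and $\alpha_1+\alpha_2\le1$, the positive local masses form the set
\[\bigcup_{m\ge1}8\pi\big([m,m+\alpha_1]\cup[m+\alpha_2,m+\alpha_1+\alpha_2]\big).\]
For the strengths $(\frac12,\frac12,\alpha_3)$ with $\alpha_3>0$, every number in $[8\pi,\infty)$ is a local mass, and those below $4\pi(2+\alpha_3)$ occur without concentration.

Two limitations should be noted. If some strengths are integers, part (ii) leaves a discrete subset of $\cS^1$ undecided. In the examples of part (iii), the coefficients are only shown to converge uniformly.

Theorem \ref{main} gives estimates for \eqref{mf} that do not depend on the positions of the vortices. Let $G$ be the Green function with $-\Delta_MG(\cdot,y)=4\pi(\delta_y-1)$ and mean zero.

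\begin{corollary}\label{apriori}
Let all $\alpha_j>0$. Assume $\rho\notin4\pi\cS^0$, or that $h$ is Lipschitz and $\rho\notin4\pi\cS^1$. Then $\int_Mhe^u\le C$ for all solutions of \eqref{mf}, with $C$ independent of $q_1,\dots,q_d$. If moreover $\alpha\le1$, then $|u+\sum\alpha_jG(\cdot,q_j)|\le C$.
\end{corollary}

The bands are not an effect of letting the coefficient vary with $k$. The next result is the counterpart of \cite{lly,ll} in the non-quantized regime, and it needs no non-degeneracy assumption.

\begin{theorem}\label{fixed}
Let all $\alpha_j>0$, fix $h$ and $q\in M$, and let $\rho=4\pi s$ with
\begin{equation}\label{strict}
s>1+\alpha,\qquad 1-o<\|\alpha-s\|<e .
\end{equation}
\begin{enumerate}
\item[(i)] There are distinct points $q_{j,k}\to q$ and solutions $u_k$ of \eqref{mf} with these vortices such that $he^{u_k}/\int_Mhe^{u_k}\rightharpoonup\delta_q$.
\item[(ii)] If $d=2$, such solutions exist for large $k$ for every choice of distinct points $q_{1,k},q_{2,k}\to q$. If in addition $h$ is Lipschitz, any two such sequences with the same vortices coincide for large $k$.
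\end{enumerate}
\end{theorem}

On the round sphere with $s=2+\alpha$, equation \eqref{mf} is the equation of prescribed curvature, and \eqref{strict} reduces to $o>1$. So, for cone angles above $2\pi$, the existence theorem of Mondello and Panov \cite{mp} extends to variable curvature.

\begin{corollary}
If all $\alpha_j>0$ and $o>1$, then every positive continuous function on $S^2$ is the curvature of a conformal metric with cone angles $2\pi\theta_1,\dots,2\pi\theta_d$ at suitable points.
\end{corollary}

The proof of Theorem \ref{main} follows the tree of scales at which the vortices and bubbles separate. At each vertex the limit is either flat or a spherical cone metric. The Mondello--Panov inequalities survive the composition of vertices, and the Pohozaev identity allows only a change of sign along an edge. For the converse we glue exact solutions into a flat background and absorb the error in the coefficient.

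Several ingredients are borrowed. The selection of bubbles is standard, see \cite{lwz}. Degenerations of conical metrics of positive curvature were studied in \cite{mp2,clw}. That continuous coefficients allow several bubbles at one point goes back to X.~Chen \cite{ch}. The quadratic differential in Lemma \ref{onto} comes from the deformation theory of spherical metrics, see \cite{mz}. Concentration without quantization was found in a different regime, for one regularized vortex, in \cite{bcw}.

Section \ref{pre} collects the facts on spherical metrics that we need. Section \ref{nec} proves the necessary conditions in Theorem \ref{main} and Corollary \ref{apriori}, and Section \ref{suf} shows that the stated masses occur. Theorem \ref{fixed} is proved in Section \ref{fix}.

\section{Preliminary}\label{pre}
Let $\cP$ be the set of real vectors, of any length, whose $\ell^1$ distance to the integer vectors with odd sum is at least $1$. It is invariant under permutations, sign changes and even shifts of the coordinates, and it contains every vector with sum zero. The distance in question for $((\alpha_j)_{j\in I},t)$ is $\min(o_I+\|t\|,\ e_I+1-\|t\|)$. Hence
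\begin{equation}\label{HP}
s\in H(I)\iff((\alpha_j)_{j\in I},\ \alpha_I-s)\in\cP .
\end{equation}

\medskip\noindent\textbf{Theorem B} \cite{mp}. \emph{If the sphere carries a metric of curvature $1$ with cone angles $2\pi\vartheta_1,\dots,2\pi\vartheta_n$, then $(\vartheta_i-1)_i\in\cP$. Conversely, suppose that $\vartheta_i>0$, that $\sum(\vartheta_i-1)>-2$, and that the distance from $(\vartheta_i-1)_i$ to the integer vectors with odd sum is greater than $1$. Then such a metric exists for some positions of the cone points, and its holonomy does not consist of rotations about one axis.}

\medskip\noindent\textbf{Theorem C} \cite[Theorem 1]{er}. \emph{There is at most one conformal metric of curvature $1$ on $\hat\C$ with three given cone points and given angles $2\pi\vartheta_i$, $\vartheta_i\notin\Z$.}
\medskip

We also use the Brezis--Merle inequality \cite{bm}: if $\mu\ge0$ has mass at most $m$, then $\exp(-2\int\log|x-y|\,d\mu(y))$ is bounded in $L^r_{\rm loc}$ for $rm<1$, uniformly over such $\mu$ supported in a fixed disc.

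\begin{lemma}\label{lat}
Let $I$ be the disjoint union of $I_1,\dots,I_l$.
\begin{enumerate}
\item[(i)] If $s_a\in H(I_a)$ and $((\alpha_{I_a}-s_a)_a,\ \alpha_I-s)\in\cP$, then $s\in H(I)$. In particular $\sum s_a\in H(I)$.
\item[(ii)] $H(I)$ contains $2\Z$ and is unchanged if integer strengths are deleted from $I$. Also $H(\{j\})=2\Z\cup(2\theta_j+2\Z)$.
\item[(iii)] For $i=0,1$, $\cS^i(I)\subset H(I)$ and $\sum_a\cS^i(I_a)\subset\cS^i(I)$.
\item[(iv)] If $|I\cap N|\ge2$, every positive element of $\cB(I)$ is a limit of numbers $s>\max(0,1+\alpha_I)$ with $1-o_I<\|\alpha_I-s\|<e_I$ and $s-\alpha_I\notin\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We claim that $(x,t),(t,y)\in\cP$ implies $(x,y)\in\cP$. Let $(a,b)$ be an integer vector with odd sum. By symmetry we may assume that $a$ has even sum and $b$ has odd sum. Then $|x-a|_1\ge\|t\|$ and $|y-b|_1\ge1-\|t\|$, which proves the claim. Now apply it $l$ times, using \eqref{HP}.

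(ii) This follows at once from \eqref{HP}.

(iii) By (i) and (ii), $H(K)\subset H(I)$ for $K\subset I$, which gives the first inclusion. Each set in the definition of $\cS^i$ is stable under adding $2\N_0$. Moreover $2\theta_j+2\N_0\subset\cB(\{j\})$, and $\cB(K)+\cB(K')\subset\cB(K\cup K')$ for disjoint nonempty $K,K'$ by (i). This gives the second inclusion.

(iv) With $\epsilon_j=\dist(\alpha_j,\Z)$, we have $e_I+o_I-1=2(\sum_I\epsilon_j-\max_I\epsilon_j)>0$ and $e_I,o_I>0$. So $(0,1)\cap(1-o_I,e_I)$ is nonempty and dense in $[0,1]\cap[1-o_I,e_I]$. At the endpoint $s=1+\alpha_I$ the function $\|\alpha_I-s\|$ is symmetric, so we can approximate from above.
\end{proof}

\begin{lemma}\label{cone}
Let $\Delta v+he^v=4\pi(\lambda-1)\delta_0$ near $0$, where $h$ lies between positive constants and $e^v\in L^1$. Then $\lambda>0$, and $v-2(\lambda-1)\log|z|$ is continuous.
\end{lemma}
\begin{proof}
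The difference is superharmonic, hence locally bounded below, so integrability forces $\lambda>0$. By the Brezis--Merle inequality its exponential is in every $L^r$ near $0$. Thus $e^v\in L^r$ for some $r>1$, and continuity follows.
\end{proof}

A \emph{profile} with sources $I$ is a solution of $\Delta U+he^U=4\pi\sum_{j\in I}\alpha_j\delta_{p_j}$ in $\C$, with distinct $p_j$ and $h$ bounded, continuous and positive, such that
\[U=(2\nu-2)\log|z|+\text{const}+o(1)\quad\text{as }z\to\infty,\qquad\nu<0 .\]
We call $\nu$ its \emph{slope}. Its mass $\int he^U$ equals $4\pi s$ with $s=1+\alpha_I-\nu$. The profile is \emph{exact} if $h\equiv1$. This means that $\frac12e^U|dz|^2$ has curvature $1$ and cone angle $2\pi|\nu|$ at infinity. By Theorem B, an exact profile exists whenever $s>\max(0,1+\alpha_I)$ and $1-o_I<\|\alpha_I-s\|<e_I$. The functions
\[F_{\lambda,\e}(z)=\log\frac{\e|z|^{2\lambda-2}}{(1+\e|z|^{2\lambda}/8\lambda^2)^2},\qquad\lambda,\e>0,\]
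are exact profiles with one source of strength $\lambda-1$, slope $-\lambda$ and $s=2\lambda$.

\section{Local masses of the blow up solutions}\label{nec}
In this section $u_k$ is admissible and any $d\ge0$ is allowed. We pass to subsequences freely. Put
\[\mu_k=\frac1{4\pi}h_ke^{u_k}dx,\qquad\omega_k=\sum\alpha_j\delta_{p_{j,k}}-\mu_k,\qquad h_0=\lim h_k(0).\]
The function $u_k-2\int\log|x-y|\,d\omega_k(y)$ is harmonic and has bounded oscillation on $\partial B_1$. Therefore
\begin{equation}\label{grad}
\nabla u_k(x)=2\int_{B_1}\frac{x-y}{|x-y|^2}\,d\omega_k(y)+O(1)\quad\text{in }B_{1/2}.
\end{equation}

\begin{lemma}\label{select}
There are nonempty finite sets $\Sigma_k$ of fixed cardinality, containing the sources and tending to $0$, such that in $B_{1/2}$
\begin{equation}\label{sel}
\dist(x,\Sigma_k)^2e^{u_k(x)}+\dist(x,\Sigma_k)|\nabla u_k(x)|\le C .
\end{equation}
If $d\ge1$, each point of $\Sigma_k$ that is not a source is the centre of a disc of $\mu_k$-measure at least $c>0$, whose radius is $o(1)$ times its distance from the sources.
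\end{lemma}
\begin{proof}
Start with the set of sources, or with $\{0\}$ if $d=0$. The function $\dist(x,\Sigma_k)^2e^{u_k}$ is continuous and vanishes on $\Sigma_k$. Suppose that its maximum, attained at $x_k$, tends to infinity. Then $x_k\to0$, and $\delta_k=e^{-u_k(x_k)/2}=o(\dist(x_k,\Sigma_k))$.

The functions $u_k(x_k+\delta_kz)+2\log\delta_k$ vanish at $0$ and are at most $1$ on any fixed disc for large $k$. By Harnack's inequality, $\mu_k(B(x_k,\delta_k))\ge c$ with a fixed $c>0$. Add $x_k$ to $\Sigma_k$.

If $x_k'$ was added earlier with radius $\delta_k'$, then $|x_k-x_k'|\gg\delta_k$. Also $|x_k-x_k'|\gg\delta_k'$, because $|x-x_k'|^2e^{u_k}$ is bounded on each $B(x_k',R\delta_k')$. So the discs are disjoint and the process stops. The gradient bound follows by splitting the integral in \eqref{grad} at $|x-y|=\frac12\dist(x,\Sigma_k)$.
\end{proof}

We index the points of $\Sigma_k$ by a set $\Sigma$, and give the added points strength $0$. We may assume that all quotients of their mutual distances converge in $[0,\infty]$. For nonempty $J\subset\Sigma$, let $t_k$ be the diameter of the corresponding set of points, and let $T_k$ be its distance to the other points, with $T_k=1$ if $J=\Sigma$. We call $J$ a \emph{cluster} if $t_k=o(T_k)$. Singletons and $\Sigma$ are clusters.

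For a cluster $J$ and a point $c_k$ of it, set
\[s(J)=\lim_{r\to0}\lim_k\mu_k(B(c_k,rT_k)),\qquad s'(J)=\lim_{R\to\infty}\lim_k\mu_k(B(c_k,Rt_k)),\]
and put $\nu(J)=1+\alpha_J-s(J)$ and $\nu'(J)=1+\alpha_J-s'(J)$. Then $\nu(J)\le\nu'(J)$, $s(\Sigma)=s$, and $s'(J)=0$ for singletons.

\begin{lemma}\label{neck}
For every cluster, $\nu(J)=\pm\nu'(J)$. In the Lipschitz case the following also hold.
\begin{enumerate}
\item[(i)] $s(J)\in\{0,2\}$ if $J$ contains no source, and $s(J)\in\{0,2\theta_j\}$ if $j$ is its only source.
\item[(ii)] $\nu(\Sigma)=\pm\nu'(J)$ if $J$ contains all sources.
\end{enumerate}
\end{lemma}
\begin{proof}
Translate $c_k$ to $0$. Call a sequence $r_k\to0$ \emph{quiet} if, for some $L_k\to\infty$, the annulus $r_k/L_k\le|x|\le L_kr_k$ misses $\Sigma_k$ and has $\mu_k$-measure $o(1)$. By \eqref{sel}, $u_k$ has bounded oscillation on $r_k/2\le|x|\le2r_k$, so $r_k^2e^{u_k}\to0$ there. Then \eqref{grad} gives
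\[\nabla u_k=2\omega_k(B_{r_k})\frac{x}{|x|^2}+o(1/r_k)\quad\text{on }|x|=r_k .\]
Write $x=e^{\tau+i\phi}$ and $w=u_k+2\tau$, and put
\[P(\tau)=\frac1{2\pi}\int_0^{2\pi}\Big(\tfrac12w_\tau^2-\tfrac12w_\phi^2+h_0e^w\Big)d\phi .\]
At a quiet radius, $P=2(1+\omega_k(B_{r_k}))^2+o(1)$. A diagonal argument gives quiet radii $a_k<b_k$, with $t_k=o(a_k)$ and $b_k=o(T_k)$, such that $\mu_k(B_{a_k})\to s'(J)$ and $\mu_k(B_{b_k})\to s(J)$. Between them,
\[P'(\tau)=\frac1{2\pi}\int_0^{2\pi}(h_0-h_k)e^ww_\tau\,d\phi .\]
Here $|w_\tau|\le C$ by \eqref{sel}, and $h_k\to h_0$ uniformly. Since the total mass is bounded, $P$ changes by $o(1)$. Hence $\nu(J)^2=\nu'(J)^2$.

In the Lipschitz case, replace $h_0$ by $h_k$ in the definition of $P$. Then $P'=\frac1{2\pi}\int(\partial_\tau h_k)e^w\,d\phi$ on any annulus without sources. So $P$ changes by $O(b_k)$ across such an annulus of outer radius $b_k$, whether or not it contains added points. For (i), take $c_k$ to be the source if there is one, and take $a_k$ quiet with $\mu_k(B_{a_k})\to0$. For (ii), take the inner radius belonging to $J$ and the outer radius belonging to $\Sigma$.
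\end{proof}

Now let $J$ be a cluster with $|J|\ge2$. In the variable $z=(x-c_k)/t_k$ its points converge to distinct points $P_1,\dots,P_l$, with $l\ge2$. This splits $J$ into clusters $J_1,\dots,J_l$. Put $v_k(z)=u_k(c_k+t_kz)+2\log t_k$.

\begin{lemma}\label{vertex}
One of the following holds.
\begin{enumerate}
\item[(a)] $s'(J)=\sum_as(J_a)$.
\item[(b)] $\nu(J_a)>0$ for all $a$, and $\nu'(J)<0$. Away from the $P_a$, $v_k$ converges locally uniformly to a function $v$, and $\frac12h_0e^v|dz|^2$ is a metric of curvature $1$ with angles $2\pi\nu(J_a)$ at $P_a$ and $2\pi|\nu'(J)|$ at infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
The rescaled measures $\mu_k$ converge to a measure of total mass $s'(J)$, with atoms $s(J_a)$ at $P_a$. By \eqref{sel}, $v_k$ is bounded above and has bounded gradient on compact subsets of $\C\setminus\{P_a\}$. If $v_k\to-\infty$ there, we get (a).

Otherwise $v_k\to v$. Passing to the limit in \eqref{grad}, we obtain
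\[\Delta v+h_0e^v=4\pi\sum_a(\nu(J_a)-1)\delta_{P_a},\qquad\int_\C e^v<\infty .\]
Since $|\nabla v|\le C/|z|$ near infinity, $v(1/\zeta)-4\log|\zeta|$ solves the same kind of equation near $\zeta=0$, with a Dirac mass as its only source. Computing the flux shows that its strength is $-\nu'(J)-1$. Lemma \ref{cone} gives (b).
\end{proof}

\begin{lemma}\label{necessary}
We have $s\in\cS^0$, and $s\in\cS^1$ in the Lipschitz case. If $s\ge1+\alpha$, then $u_k\to-\infty$ locally uniformly in $B_1\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $i=1$ in the Lipschitz case and $i=0$ otherwise. We show by induction on $|J|$ that $s(J)\in\cS^i(I)$, where $I$ is the set of sources in the cluster $J$. For singletons, and for $i=1$ and $|I|\le1$, this follows from Lemma \ref{neck}.

In the remaining cases apply Lemma \ref{vertex}. In case (a), $s'(J)\in\cS^i(I)\subset H(I)$ by induction and Lemma \ref{lat}(iii). In case (b), Theorem B gives $((\nu(J_a)-1)_a,\ \nu'(J)-1)\in\cP$. So $s'(J)\in H(I)$ by induction and Lemma \ref{lat}(i),(iii). Since $\|\nu-1\|$ is an even function of $\nu$, Lemma \ref{neck} gives $s(J)\in H(I)$ in both cases.

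If $\nu(J)\le0$, it follows that $s(J)\in\cB(I)$, or $s(J)\in2\N_0$ when $I=\emptyset$. If $\nu(J)>0$, then $\nu'(J)=\nu(J)>0$. So we are in case (a), and $s(J)=s'(J)\in\cS^i(I)$. This completes the induction.

Finally, $u_k$ has bounded oscillation on compact subsets of $B_1\setminus\{0\}$. If it does not tend to $-\infty$ there, a subsequence converges to a solution with $e^u\in L^1$ and a source of strength $\alpha-s$ at $0$. Lemma \ref{cone} gives $s<1+\alpha$.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{apriori}.}
Take a sequence of solutions with convergent vortices. Let $\mu_k=\rho he^{u_k}/(4\pi\int_Mhe^{u_k})$ converge weakly to $\mu$. We have $u_k=G\mu_k-\sum\alpha_jG(\cdot,q_{j,k})$. By Jensen's inequality $\int_Mhe^{u_k}\ge c$, so $\mu_k\le Ce^{G\mu_k}$. By the Brezis--Merle inequality, $G\mu_k$ is locally bounded outside the finite set $Z=\{x:\mu(\{x\})\ge\frac12\}$.

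In a small isothermal disc about any point, $u_k+\log(\rho/\int_Mhe^{u_k})$ minus a fixed smooth function is therefore an admissible sequence. If $\int_Mhe^{u_k}\to\infty$, then $\mu$ is supported in $Z$, and $\rho$ is a sum of local masses. By Lemmas \ref{necessary} and \ref{lat}(iii), this contradicts the hypothesis on $\rho$.

Now let $\alpha\le1$. If $s\in\cB(K)$, then $s-\alpha_K\ge1$ and $\|s-\alpha_K\|\le e_K\le\alpha_K$, so $s\ge2$. Hence every positive local value $s$ is at least $2\ge1+\alpha$. By Lemma \ref{necessary}, such a value would force $\int_Mhe^{u_k}\to\infty$. So $Z=\emptyset$, and $G\mu_k$ is bounded.\hfill$\Box$

\section{Blow up solutions with prescribed local mass}\label{suf}
A \emph{configuration} consists of distinct points $P_1,\dots,P_l\in\C$, each of one of two types.
\begin{itemize}
\item An \emph{active} point carries a profile $U_a$, with coefficient $h_a$, mass $4\pi s_a$ and slope $\nu_a<0$.
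\item A \emph{passive} point carries one source $j$. We put $s_a=0$, $\nu_a=\theta_j$ and $h_a\equiv1$.
\end{itemize}
Different points carry disjoint sets of sources, with union $I$. A \emph{free bubble} is an active point with the profile $F_{1,1}$. Set
\[\Phi(z)=\prod_a|z-P_a|^{2\nu_a-2},\qquad\nu=1+\sum_a(\nu_a-1)=1+\alpha_I-\sum_as_a .\]
Call $P_a$ \emph{unobstructed} if $\nu_a$ is not a negative integer, or if $\nu_a=-1$ and
\begin{equation}\label{balance}
\sum_{b\ne a}\frac{\nu_b-1}{P_a-P_b}=0 .
\end{equation}

\begin{lemma}\label{glue}
Fix a configuration, $\eta>0$, and $R>\max|P_a|$. For small $\e>0$ there is a solution of
\[\Delta u^\e+h^\e e^{u^\e}=4\pi\sum_{j\in I}\alpha_j\delta_{p_j^\e}\quad\text{in }B_R\]
with distinct sources tending to the points that carry them, such that
\begin{gather*}
\|h^\e-1\|_\infty\le\max_a\|h_a-1\|_\infty+\eta,\qquad h^\e e^{u^\e}\rightharpoonup4\pi\sum s_a\delta_{P_a},\\
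u^\e-\log\e\to\log\Phi\quad\text{locally uniformly in }\overline B_R\setminus\{P_a\}.
\end{gather*}
\begin{enumerate}
\item[(i)] If all profiles are exact and all points are unobstructed, we can arrange that $h^\e\to1$ in $C^\infty(\overline B_R)$.
\item[(ii)] If $\nu>0$, we can instead take $u^\e$ to be a profile on $\C$ of slope $-\nu_\e\to-\nu$. In that case $u^\e=F_{\nu_\e,\e}+O(1/|z|)+o(1)$ uniformly outside a fixed disc.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\zeta=z-P_a$, write $\Phi=|\zeta|^{2\nu_a-2}|\sum g_n\zeta^n|^2$ near $P_a$. Choose a holomorphic coordinate $w_a$ vanishing at $P_a$ such that $\Phi_a=|w_a|^{2\nu_a-2}|w_a'|^2$ satisfies $\Phi/\Phi_a\to1$ at $P_a$. A multiple of $\zeta$ will do. At an unobstructed point we take
\[w_a=\zeta\Big(\sum_n\frac{\nu_ag_n}{\nu_a+n}\zeta^n\Big)^{1/\nu_a},\]
for which $\Phi_a=\Phi$. When $\nu_a=-1$, the term $n=1$ is omitted, since $g_1=0$ by \eqref{balance}.

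At a passive point let $U_a^\e=F_{\nu_a,\e}$. At an active point let $U_a^\e(w)=U_a(w/\delta_a)-2\log\delta_a$, where $\delta_a$ is the constant multiple of $\e^{1/(2|\nu_a|)}$ for which
\[U_a^\e(w)-\log(\e|w|^{2\nu_a-2})\to0\quad\text{locally uniformly for }w\ne0 .\]
This convergence also holds at passive points. By elliptic estimates it holds in $C^1$, and in $C^\infty$ if $h_a\equiv1$. The function
\[V_a=U_a^\e(w_a)+2\log|w_a'|+\log(\Phi/\Phi_a)\]
solves the equation exactly near $P_a$, with coefficient $k_a$ equal to the transplanted $h_a$ times $\Phi_a/\Phi$.

Take cut-off functions $\chi_a$, equal to $1$ near $P_a$, with disjoint supports so small that $|k_a-1|\le\|h_a-1\|_\infty+\eta/2$ on them. Put
\[V=\log(\e\Phi)+\sum\chi_a\big(V_a-\log(\e\Phi)\big),\qquad k=1+\sum\chi_a(k_a-1).\]
The error $E=\Delta V+ke^V-4\pi\sum\alpha_j\delta_{p_j^\e}$ vanishes near the $P_a$ and tends to $0$ uniformly on $\overline B_R$. In case (i), $k\equiv1$ and $E\to0$ in $C^\infty$. Solve $\Delta\psi=E$ in $B_R$ with $\psi=0$ on $\partial B_R$. Then $u^\e=V-\psi$ and $h^\e=ke^\psi$ have the required properties.

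For (ii), use one more cut-off, equal to $1$ near infinity and supported far out, with
\[V_\infty=F_{\lambda,\e}+\log(\Phi/|z|^{2\nu-2}),\qquad k_\infty=|z|^{2\nu-2}/\Phi=1+O(1/|z|),\]
where $\lambda$ is close to $\nu$. Now $E$ is supported in a fixed compact set. The flux of $V$ through a large fixed circle gives $\int E=4\pi(\lambda-\nu)+o(1)$ as $\e\to0$, uniformly in $\lambda$. By the intermediate value theorem, $\int E=0$ for some $\lambda=\nu_\e\to\nu$. With this choice $E\to0$ uniformly. Its logarithmic potential $\psi$ vanishes at infinity and tends to $0$ uniformly on $\C$. We conclude as before.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The necessary conditions are contained in Lemma \ref{necessary}. For the converse, suppose that we have a sequence of configurations with $I=[d]$, $\sum s_a\to s$ and $\max_a\|h_a-1\|_\infty\to0$.

Apply Lemma \ref{glue} to the $k$-th configuration with $\eta=1/k$. Choose $R$ so large that all $|P_a|\le R/k$ and $\log\Phi$ oscillates by at most $1$ on $\partial B_R$, and then choose $\e$ small. The functions $u^\e(Rx)+2\log R$ form an admissible sequence with value $s$. Under the hypotheses of Lemma \ref{glue}(i), we can make $h_k\to1$ in $C^\infty$.

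If $s<1+\alpha$, we may instead use Lemma \ref{glue}(ii) and rescale by the factor $R=\e^{-1/(2\nu_\e)}$. For sufficiently small $\e$, the resulting sequence converges to $F_{1+\alpha-s,1}$ away from $0$ and has value $s$. So all three parts of the theorem follow once suitable configurations are found. In what follows, every source not mentioned is placed at a passive point. Passive points are always unobstructed.

\emph{Case 1: $s\in\cB(K)$, $s>0$ and $|K\cap N|\ge2$.} By Lemma \ref{lat}(iv) and Theorem B, there are exact profiles with sources $K$, non-integer slopes, and masses tending to $4\pi s$. Use one of them as the only active point. It is unobstructed.

\emph{Case 2: $s=2m$ or $s=2\theta_j+2m$, with $m\in\N_0$.} Use $m$ free bubbles, and in the second case an active point carrying $F_{\theta_j,1}$.

\emph{Case 3: $s=2\theta_j-2m\ge\theta_j$, with $m\ge1$ and $j\in N$.} The configuration made of the passive source $j$ and $m$ free bubbles has $\nu=\theta_j-2m>0$. Lemma \ref{glue}(ii) turns it into profiles with the single source $j$ and coefficients tending to $1$. Their masses tend to $4\pi(\theta_j+\nu)=4\pi s$. Use these as the only active point.

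If $|K\cap N|\le1$, Lemma \ref{lat}(ii) shows that $\cB(K)$ is contained in $2\N_0$ or in $\cB(\{j\})$ for some $j\in N$. So the three cases cover $\cS^0$. This proves (i) and (iii).

For (ii), Case 1 already gives smooth convergence. It remains to treat Case 2 when $1,2\in N$ and $s=2m$ or $s=2\theta_1+2m$. If $s>0$ and $s\ge1+\alpha_1+\alpha_2$, then $s\in\cB(\{1,2\})$ and Case 1 applies. If $m=0$, there is no obstruction. So assume $m\ge1$ and $s<1+\alpha_1+\alpha_2$.

Put source $1$ at $z=1$, passive or active as in Case 2, so that $\nu_1=\pm\theta_1$. Put source $2$, passive, at $z=-1$. With $a=-\nu_1$ and $b=-\nu_2$, we have $a,b\notin\Z$ and $2m+a+b<-1$. If the other sources are ignored, condition \eqref{balance} for free bubbles at $t_1,\dots,t_m$ reads
\begin{equation}\label{stj}
\sum_{n\ne i}\frac2{t_i-t_n}+\frac{a+1}{t_i-1}+\frac{b+1}{t_i+1}=0,\qquad i=1,\dots,m .
\end{equation}
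By Stieltjes' classical argument, this says that $y=\prod(z-t_i)$ solves
\[(z^2-1)y''+\big((a+1)(z+1)+(b+1)(z-1)\big)y'=m(m+a+b+1)y .\]
The Jacobi polynomial $P_m^{(a,b)}$ solves this equation \cite[Chapter IV]{sz}. Its leading coefficient is $2^{-m}\binom{2m+a+b}{m}\ne0$. Its values at $1$ and $-1$ are $\binom{m+a}m$ and $(-1)^m\binom{m+b}m$, which are nonzero. Its zeros are therefore simple, and they solve \eqref{stj}.

The exponents of the differential equation at $z=1$ are $0$ and $-a\notin\Z$, so its monic polynomial solution is unique. Hence this solution of \eqref{stj} is isolated. An isolated zero of a holomorphic map $\C^m\to\C^m$ persists under small holomorphic perturbations. So \eqref{balance} can still be solved when the remaining sources are placed far enough away. All points are then unobstructed, and the proof is complete.\hfill$\Box$

\section{Existence and uniqueness of the blow up solutions with mass concentration}\label{fix}
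Assume $\alpha_j>0$ and \eqref{strict}. Put $\nu=1+\alpha-s<0$ and $\beta=-\nu-1>-1$, and fix $\kappa\in(1,2)$ with $\kappa\beta>-1$. On $\hat\C$ let
\[d\sigma=\frac{dx}{(1+|z|^2)^2},\qquad\ell(z,w)=-\log\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)} .\]
Theorem B provides an exact profile $U$ of slope $\nu$, with sources at $p^0=(p_j^0)$, whose holonomy is not coaxial. If $d=2$, we normalize $p^0=(0,1)$. Write $e^Udx=4\pi f_0\,d\sigma$. Then $f_0$ belongs to $X=\{f\in L^\kappa(\sigma):\int f\,d\sigma=s\}$.

We first transfer \eqref{mf} to $\hat\C$. Let $\Pi:\overline B_1\to M$ be an isothermal chart with $\Pi(0)=q$. Extend it to an isomorphism of measure spaces $\hat\C\to M$ which, outside $B_1$, takes $\sigma$ to a constant multiple of the area measure. The area measure pulls back to $D\sigma$, where $D$ lies between positive constants and is continuous on $B_1$. From now on $h$ stands for $h\circ\Pi$.

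The kernel $R(x,y)=G(\Pi x,\Pi y)-\ell(x,y)$ is continuous on $B_1\times B_1$. Both $R$ and $\nabla_yR$ are bounded for $|y|\le\frac12$, uniformly in $x$. Also $\sup_x\|R(x,\cdot)\|_{L^r(\sigma)}<\infty$ for every $r<\infty$.

For $Az=c+tz$, with $c,t\in\C$ small and $t\ne0$, define
\begin{gather*}
b_A(z)=(hD)(Az)\,e^{(s-\alpha)R(Az,c)}\Big(\frac{1+|Az|^2}{1+|z|^2}\Big)^\beta,\\
r_A(z,w)=R(Az,Aw)-R(Az,c).
\end{gather*}
For $f\in X$ and $p$ near $p^0$, let $\cT_A(f,p)=sW/\int W\,d\sigma$, where
\[W(z)=b_A(z)\exp\int(\ell+r_A)(z,w)\,d\Big(f\sigma-\sum\alpha_j\delta_{p_j}\Big)(w).\]
Define $\cT_0$ in the same way, with $(1+|z|^2)^{-\beta}$ in place of $b_A$ and $0$ in place of $r_A$. The logarithmic potential representation of $U$ gives $\cT_0(f_0,p^0)=f_0$.

\begin{lemma}\label{conv}
Solutions of \eqref{mf} with $q_j=\Pi(Ap_j)$ correspond one to one to fixed points of $\cT_A(\cdot,p)$. Under this correspondence $4\pi f\sigma$ is the pull-back of the measure $\rho he^u/\int_Mhe^u$ by $\Pi\circ A$. Moreover $\cT_A\to\cT_0$ in $C^1$ near $(f_0,p^0)$ as $(c,t)\to0$.
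\end{lemma}
\begin{proof}
With $a(z)=\log\frac{1+|Az|^2}{|t|(1+|z|^2)}$, we have
\[\ell(Az,Aw)=\ell(z,w)+a(z)+a(w),\qquad A^*\sigma=e^{-2a}\sigma .\]
Equation \eqref{mf} says that a measure $\mu$ of mass $s$ is proportional to $h\exp(G\mu-\sum\alpha_jG(\cdot,q_j))$ times the area measure. Substituting, and using $\beta=s-\alpha-2$, gives the first assertion.

The functions $b_A$ converge locally uniformly to a positive multiple of $(1+|z|^2)^{-\beta}$. They are dominated by $C\max(1,(1+|z|^2)^{-\beta})\in L^\kappa(\sigma)$.

Let $\eta>0$ be small. For $|tw|\le\eta$ we have $|r_A|\le C\eta$. For $|tw|>\eta$ we have $\sigma\le C|t|^2\eta^{-4}A^*\sigma$. Hence $\sup_z\|r_A(z,\cdot)\|_{L^{\kappa'}(\sigma)}\to0$, where $\kappa'$ is the conjugate exponent. So the integral operator $r_A$ tends to $0$ in norm from $L^\kappa$ to $L^\infty$. Also $r_A(z,p_j)$ and its $p$-derivatives are $O(|t|)$.

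Finally, $\ell$ maps $L^\kappa$ compactly into $L^\infty$. The factor $\prod e^{-\alpha_j\ell(z,p_j)}$ is bounded. Its $p$-derivatives are bounded away from the $p_j$ and are $O(1+|z-p_j|^{2\alpha_j-1})$ near $p_j$, so it is locally $C^1$ with values in $L^\kappa$. The convergence follows.
\end{proof}

\begin{lemma}\label{onto}
At $(f_0,p^0)$, the derivative of $(f,p)\mapsto f-\cT_0(f,p)$ is onto the space of mean zero functions in $L^\kappa(\sigma)$. If $d=2$, the derivative in $f$ alone is invertible.
\end{lemma}
\begin{proof}
The derivative in $f$ is the identity minus a compact operator. Let $\varphi\in L^{\kappa'}$ annihilate its range, and normalize $\varphi$ by $\int f_0\varphi\,d\sigma=0$. Then
\[\varphi(z)=\int\ell(z,w)f_0(w)\varphi(w)\,d\sigma(w)+\text{const}.\]
Since $f_0\in L^{\kappa_1}$ for some $\kappa_1>\kappa$, the function $\varphi$ is H\"older continuous on $\hat\C$. It solves $\Delta\varphi+e^U\varphi=0$ in $\C$, and it is $C^2$ because $e^U$ is locally H\"older continuous. By the displayed formula, $\varphi$ also annihilates the derivative in $p_j$ exactly when $\nabla\varphi(p_j^0)=0$.

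The equations for $U$ and $\varphi$ show that $Q=\varphi_{zz}-U_z\varphi_z$ is holomorphic away from the $p_j^0$. At $p_j^0$ it has at most a simple pole, which is absent if $\nabla\varphi(p_j^0)=0$. At infinity, $\varphi-\varphi(\infty)=O(|z|^{-\gamma})$ for some $\gamma>0$. Scaled interior estimates, after decreasing $\gamma$ if necessary, give $Q=O(|z|^{-2-\gamma})$. So $Q\equiv0$ if $\varphi$ annihilates the full derivative. If $d=2$, then $z(z-1)Q$ is entire and tends to $0$, so $Q\equiv0$ without any condition on $\nabla\varphi$.

For the metric $g_1=\frac12e^U|dz|^2$, the identity $Q=0$ means that $\nabla^2\varphi=-\varphi g_1$. Thus $\varphi$ is the composition of the developing map with a linear function on $\mathbb R^3$. This linear function is invariant under the holonomy. The holonomy is not coaxial, so $\varphi=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{fixed}.}
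By Lemmas \ref{conv} and \ref{onto} and the implicit function theorem, the equation $f=\cT_A(f,p)$ has solutions tending to $(f_0,p^0)$ as $(c,t)\to0$. The corresponding measures on $M$ converge to $\rho\delta_q$. This proves (i).

If $d=2$, we can keep $p=(0,1)$ and take $c=q_{1,k}$ and $t=q_{2,k}-q_{1,k}$ in the chart. This gives the existence statement in (ii). It also shows that the fixed point is unique in a neighbourhood of $f_0$ in $X$ that does not depend on $k$. It remains to show, for Lipschitz $h$, that the densities $f_k$ of any concentrating sequence converge to $f_0$ in $L^\kappa$ along a subsequence.

\emph{Step 1: convergence in $L^1$.} As in the proof of Corollary \ref{apriori}, the sequence gives an admissible sequence near $q$, with value $s$. Let $J$ be the cluster formed by the points of $\Sigma_k$ within distance $O(|t|)$ of the sources. By Lemma \ref{neck}(ii), $\nu'(J)=\pm\nu$, so $\|\alpha-s'(J)\|=\|\alpha-s\|$. Each $J_a$ contains at most one source, so Lemma \ref{neck}(i) applies to it.

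With $x=\|\alpha_1\|$ and $y=\|\alpha_2\|$, we have $1-o=|x-y|$ and $e=\min(x+y,2-x-y)$. In case (a) of Lemma \ref{vertex} we would have $\alpha-s'(J)\equiv\pm\alpha_1\pm\alpha_2\pmod2$. Then $\|\alpha-s\|\in\{1-o,e\}$, contrary to \eqref{strict}. So case (b) holds. Hence $\nu'(J)=\nu$, and $s(J_a)=0$ for every $a$ because $\nu(J_a)>0$.

The limit at scale $|t|$ is thus a spherical metric with angles $2\pi\theta_1$, $2\pi\theta_2$, $2\pi|\nu|$ at $0,1,\infty$. By \eqref{strict} and the formulas for $e$ and $o$, none of $\theta_1,\theta_2,\nu$ is an integer. Theorem C gives $f_k\to f_0$ almost everywhere. Both functions have integral $s$, so $f_k\to f_0$ in $L^1(\sigma)$.

\emph{Step 2: convergence in $L^\kappa$.} Step 1 excludes the discs in the last sentence of Lemma \ref{select}, since their images in the $z$-sphere would have $\sigma$-measure tending to $0$. So $\Sigma_k$ consists of the two sources. By \eqref{sel}, $u_k$ has bounded oscillation on the circles used below. The derivative of its circular average with respect to $\log r$ is twice the enclosed $\omega_k$-measure.

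On circles about $z=0$ or $z=1$ of radius less than a small fixed number, this derivative is positive. Hence $f_k$ is bounded near these points.

Fix $\eta>0$ with $\kappa(2\beta-\eta)>-2$. On circles $|z|=r$, with $R_0\le r\le1/(4|t|)$ and $R_0$ large, the derivative is at most $2(\nu-1)+\eta$. Hence $f_k\le C|z|^{-2\beta+\eta}$ there.

Outside a fixed neighbourhood of $q$, the solution has bounded oscillation. So $f_k\le C|t|^{2\beta-\eta}$ on the set $|z|\ge1/(4|t|)$, which has $\sigma$-measure $O(|t|^2)$.

These bounds make $f_k^\kappa$ uniformly integrable. Therefore $f_k\to f_0$ in $L^\kappa$, and the theorem follows.\hfill$\Box$

\end{document}
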